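# Noisy Partisan Voter Model: Noise-induced transitions without adiabatic elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ transition lines of the Noisy Partisan Voter Model on the complete graph from its full two-variable master equation, without assuming a small preference $\varepsilon$. The stationary distribution near consensus is obtained explicitly. It locates the continuous transitions and reveals an additional phase with two interior maxima. The discontinuous transition never reaches zero noise. In the symmetric case its scaling variable is $N\varepsilon^2/\ln N$, and we give its scaling function in closed form.

## I. Introduction

In the *noisy voter model* [1], imitation competes with spontaneous changes of state. In a population of $N$ agents, the maxima of the stationary distribution leave the consensus states at a noise of order $1/N$. In the *partisan voter model* (PVM) [2], every agent has a fixed preference of strength $\varepsilon$, which can stabilize the coexistence of opinions.

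Llabrés, San Miguel and Toral [3] combined both ingredients in the *noisy partisan voter model* (NPVM) and found continuous and discontinuous noise-induced transitions. Their analysis eliminates one variable adiabatically, which requires small $\varepsilon$, and then uses a Fokker–Planck approximation. The size dependence of the transition lines is fitted empirically. Later work has added nonlinear interactions, again with adiabatic elimination [4], and network structure [5].

More is known without noise. Borile *et al.* [6] proved that the consensus time of the symmetric PVM is exponentially large. The PVM rates also have the product form studied by Ball and Clancy [7], for which reversibility yields persistence-time formulae. Noise that ignores the preferences destroys this reversibility. To our knowledge, the transition lines of the complete noisy model have not been obtained before.

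We obtain them here, and the answer changes the picture of Ref. [3] in four ways.

* In the symmetric case, the lateral maxima disappear at a noise that is lowered at order $\varepsilon^2$. The line of Ref. [3] is instead raised, at order $\varepsilon^4$.
* The discontinuous line does not end at a critical preference $\varepsilon_c$.
* The fitted scaling variable $N^{0.439}\varepsilon$ must be replaced by $\varepsilon\sqrt{N/\ln N}$.
* The asymmetric model has a phase in which a lateral maximum survives away from consensus.

Section II collects what we need about the PVM. Section III states the main results and applies them to the symmetric and asymmetric cases. Section IV summarizes them and states their limits. The longer proofs are in the appendices.

## II. Partisan Voter Model

Each agent has a state $\pm1$ and a preference $\eta=\pm$, held by fractions $q_+=q$ and $q_-=1-q$ of the population. At rate $h$ an agent looks at a random agent. It adopts a different state with probability $(1+\varepsilon)/2$ if it prefers that state, and $(1-\varepsilon)/2$ otherwise. In the noisy model it also changes state spontaneously at rate $a$. We take $0<\varepsilon<1$, $1/2\le q<1$ and $qN$ integer, and write

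$$
\mu=2q-1,\quad \theta=\frac{2Na}{h},\quad u_\eta=1+\eta\varepsilon,\quad d_\eta=1-\eta\varepsilon,\quad \langle g\rangle=\sum_\eta q_\eta g_\eta .
$$

Let $k_\eta$ count the agents with preference $\eta$ in state $+1$, and let $n=k_++k_-$. The variable of Ref. [3] is $\Delta=n/N+q-1$. In time units of $2/h$, the rates for $k_\eta\to k_\eta\pm1$ are

$$
W^\uparrow_\eta=(q_\eta N-k_\eta)\frac{\theta+u_\eta n}{N},\qquad
W^\downarrow_\eta=k_\eta\frac{\theta+d_\eta(N-n)}{N}. \tag{1}
$$

The consensus states are $\mathrm C^-$ ($n=0$) and $\mathrm C^+$ ($n=N$). The PVM is the case $\theta=0$. We write $x\simeq y$ for $x/y\to1$, and $K$ denotes positive constants independent of $N$.

### A. Rate equations and dynamical system

The densities $\xi_\eta=k_\eta/(q_\eta N)$ follow $\dot\xi_\eta=u_\eta p(1-\xi_\eta)-d_\eta(1-p)\xi_\eta$, where $p=\langle\xi\rangle$. Define

$$
X_\eta(p)=\frac{u_\eta p}{u_\eta p+d_\eta(1-p)},\qquad \Phi(p)=\big\langle\ln[up+d(1-p)]\big\rangle .
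$$

Then $\langle X(p)\rangle-p=p(1-p)\Phi'(p)$ and $\Phi''\le-\varepsilon^2$. For $\varepsilon>\mu$, the function $\Phi$ is maximal at $p^*=(\varepsilon+\mu)/(2\varepsilon)$, and $X(p^*)$ is the self-centered fixed point. The differences $I^+=\Phi(p^*)-\Phi(1)$ and $I^-=\Phi(p^*)-\Phi(0)$ are

$$
I^\pm=q\ln\frac{2q}{1\pm\varepsilon}+(1-q)\ln\frac{2(1-q)}{1\mp\varepsilon}. \tag{2}
$$

This fixed point attracts every set $\delta\le p\le1-\delta$ uniformly. Indeed, the flow preserves the componentwise order. After a unit of time such a set lies between two points $X(p_0)$ and $X(p_1)$ with $0<p_0<p^*<p_1<1$. Both velocities are positive at the first point and negative at the second, so both trajectories converge monotonically to $X(p^*)$.

Near $\mathrm C^-$ we need

$$
b=\langle u\rangle=1+\mu\varepsilon,\qquad R=\langle u/d\rangle=1+\frac{2\varepsilon(\varepsilon+\mu)}{1-\varepsilon^2},
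$$

and the two roots $\sigma>-\rho$ of $\langle u/(s+d)\rangle=1$, that is, of

$$
s^2+(1-\mu\varepsilon)s-2\varepsilon(\varepsilon+\mu)=0. \tag{3}
$$

The positions of the poles show that $1-\varepsilon<\rho<1+\varepsilon$, that $\sigma>\varepsilon-1$, and that $\sigma$ has the sign of $R-1$. We also set

$$
\chi=\Big\langle\frac1{\sigma+d}\Big\rangle=\frac{b-\sigma}{1-\varepsilon^2},\qquad
B=1-\chi b=\frac{(1-\mu^2)\varepsilon^2}{(1+\sigma)^2-\varepsilon^2}>0, \tag{4}
$$

$$
w(t)=1+\int_0^t\big[Ae^{\sigma s}+(b-A)e^{-\rho s}\big]ds,\qquad
A=\frac{b(2+\sigma)-1+\varepsilon^2}{\sigma+\rho}>0. \tag{5}
$$

The corresponding quantities near $\mathrm C^+$ follow from $\mu\to-\mu$. A superscript $\pm$ indicates the consensus when needed.

### B. Stochastic analysis

Consider the auxiliary rates

$$
(q_\eta N-k_\eta)u_\eta\frac{n+\alpha}{N},\qquad k_\eta d_\eta\frac{N-n+\beta}{N}. \tag{6}
$$

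By direct substitution, they satisfy detailed balance with respect to

$$
\begin{aligned}
m_{\alpha\beta}(k)&=\frac{\Gamma(n+\alpha)\Gamma(N-n+\beta)}{\Gamma(N+\alpha+\beta)}\prod_\eta\binom{q_\eta N}{k_\eta}u_\eta^{k_\eta}d_\eta^{q_\eta N-k_\eta}\\
&=\int_0^1p^{\alpha-1}(1-p)^{\beta-1}e^{N\Phi(p)}\,{\Pr}_p(k)\,dp .
\end{aligned}\tag{7}
$$

Under $\Pr_p$, the $k_\eta$ are independent binomials with success probabilities $X_\eta(p)$. In particular, the PVM is reversible on $0<n<N$ with weight $m=m_{00}$.

For the rest of this section let $\varepsilon>\mu$. Let $n^*$ be an integer nearest to $Np^*$, and put $\kappa=(1-\varepsilon^2)/(1-\mu^2)$. For bounded indices,

$$
m_{\alpha\beta}(\mathrm C^+)\simeq\Gamma(\beta)N^{-\beta}e^{N\Phi(1)},\qquad
m_{\theta\theta}(n=n^*)\simeq\frac{[p^*(1-p^*)]^{\theta-1}}{N\sqrt\kappa}e^{N\Phi(p^*)}. \tag{8}
$$

For the second formula, the product in Eq. (7), summed over a level $n$, equals $p^{-n}(1-p)^{n-N}e^{N\Phi(p)}\Pr_p(n)$ for any $p$. At $p=p^*$ the variable $n$ has mean $Np^*$ and variance $N\kappa p^*(1-p^*)$. The local central limit theorem and Stirling's formula then give Eq. (8). For $\mu=0$ it is uniform in $\varepsilon\le\varepsilon_0<1$.

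Let $k^*$ be a state nearest to the self-centered point, and let $\psi(k)$ be the probability that the PVM visits $k^*$ before consensus. We call *gates* the four states with a single dissenter. The conductance $c(g)$ of a gate is $m(g)$ times its absorption rate. For a dissenter with preference $\eta$,

$$
\begin{aligned}
c(g)&=q_\eta u_\eta e^{N\Phi(0)},& \psi(g)&\to\sigma^-/(\sigma^-+d_\eta)&&\text{next to }\mathrm C^-,\\
c(g)&=q_\eta d_\eta e^{N\Phi(1)},& \psi(g)&\to\sigma^+/(\sigma^++u_\eta)&&\text{next to }\mathrm C^+.
\end{aligned}\tag{9}
$$

Appendix A proves these limits, and also that $\psi\to1$ uniformly on $\delta\le n/N\le1-\delta$.

Let $T(k,k')$ be the mean time spent at $k'$ before absorption, starting from $k$. Reversibility makes $m(k)T(k,k')$ symmetric, so $T(k^*,k)\propto m(k)\psi(k)$. Since absorption is certain,

$$
T(k^*,k)=\frac{m(k)\psi(k)}{\mathcal C},\qquad
\mathcal C=\sum_gc(g)\psi(g)\simeq\sigma^-e^{N\Phi(0)}+\sigma^+e^{N\Phi(1)}. \tag{10}
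$$

Thus the exit from $k^*$ occurs through $g$ with probability $c(g)\psi(g)/\mathcal C$.

As a by-product, summing Eq. (10) by Laplace's method gives the mean consensus time from $k^*$, a formula of the type found in Ref. [7]:

$$
\tau\simeq\frac{\sqrt{2\pi q(1-q)/N}}{\varepsilon p^*(1-p^*)\,\big(\sigma^+e^{-NI^+}+\sigma^-e^{-NI^-}\big)}.
$$

The exponent $N(\varepsilon-\mu)^2/[2(1-\varepsilon^2)]$ of Ref. [3] is the quadratic approximation to $NI^+$.

## III. Noisy Partisan Voter Model

### A. Stochastic model

For $\theta>0$, let $\pi(k)$ be the stationary distribution of Eq. (1), and $P(n)$ its marginal. We use two exact properties.

First, put $\theta_1=\theta/(1+\varepsilon)$ and $\theta_2=\theta/(1-\varepsilon)$. Then $u_\eta\theta_1\le\theta\le u_\eta\theta_2$, and likewise for $d_\eta$. The basic coupling of attractive spin systems [8] gives the stochastic ordering

$$
\bar m_{\theta_1\theta_2}\preceq\pi\preceq\bar m_{\theta_2\theta_1}, \tag{11}
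$$

where the bar denotes normalization.

Second, let $U_n$ and $D_n$ be the mean total upward and downward rates, conditioned on $n$. Stationarity gives

$$
P(n)U_n=P(n+1)D_{n+1}. \tag{12}
$$

In particular $P(1)/P(0)=N\theta/[\theta+(N-1)\bar d\,]$ for some $\bar d\in[1-\varepsilon,1+\varepsilon]$. Hence both consensus states are local maxima for $\theta<1-\varepsilon$, and neither is for $\theta>1+\varepsilon$. We therefore restrict attention to $\theta\le2$.

Our first main result, proved in Appendix B, describes the distribution near consensus.

**Result 1.** *Fix $q$ and $\varepsilon$. For every $j$, $P(j)/P(0)\to\nu_j$ locally uniformly in $\theta>0$, where, for small $\zeta$,*

$$
\sum_{j\ge0}\nu_j\zeta^j=(1-R\zeta)^{-\chi\theta}\exp\left\{\theta B\int_0^\infty\frac{\zeta e^{-\rho t}\,dt}{w\,[\zeta+(1-\zeta)w]}\right\}. \tag{13}
$$

*The same holds for $P(N-j)/P(N)$ with $\mu\to-\mu$.*

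The coefficient of $\zeta$ is $\nu_1=\theta/\theta_*$. A consensus therefore ceases to be a local maximum at

$$
\frac ah\simeq\frac{\theta_*}{2N},\qquad
\frac1{\theta_*}=\chi R+B\int_0^\infty\frac{e^{-\rho t}}{w(t)^2}\,dt. \tag{14}
$$

For small $\varepsilon$ we have $B=(1-\mu^2)\varepsilon^2+O(\varepsilon^3)$. The integral equals $1-c_G+O(\varepsilon)$, where $c_G=\int_0^\infty e^{-t}(1+t)^{-1}dt=0.596\ldots$ is the Gompertz constant. Using $\chi=(1-B)/b$,

$$
\theta_*^\pm=1\pm\mu\varepsilon-(2-c_G)(1-\mu^2)\varepsilon^2+O(\varepsilon^3). \tag{15}
$$

To study the shape of $\nu_j$, write the logarithm of Eq. (13) as $\sum_jr_j\zeta^j/j$. Appendix B shows that

$$
r_j=\theta R^j\omega_j,\qquad 1/b>\omega_1>\omega_2>\dots>\chi. \tag{16}
$$

Taking differences in $j\nu_j=\sum_{i=1}^jr_i\nu_{j-i}$, as in the theory of discrete self-decomposable laws [9], gives

$$
(j+1)(\nu_{j+1}-\nu_j)=\Big(\frac\theta{\theta_*}-1\Big)\nu_j+\sum_{i=1}^j(r_{i+1}-r_i)\nu_{j-i}. \tag{17}
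$$

The discontinuous transition occurs when the consensus and self-centered peaks have the same height, that is, when $H\equiv P(N)/P(n^*)=1$. Our second main result, proved in Appendix C, determines this ratio.

**Result 2.** *Let*

$$
H_0=\frac{\sqrt\kappa}{\chi^+}\,\Gamma(\theta)\,[Np^*(1-p^*)]^{1-\theta}e^{-NI^+}. \tag{18}
$$

*For fixed $\varepsilon>\mu$,*

$$
\sup_{0<\theta\le2}\left|\frac H{1+H}-\frac{H_0}{1+H_0}\right|\longrightarrow0 .
$$

*For $q=1/2$ the convergence is also uniform in $0<\varepsilon\le\varepsilon_0$, for any $\varepsilon_0<1$.*

The function $H_0$ diverges as $\theta\to0$. For large $N$ it is small at $\theta=2$ and satisfies $d\ln H_0/d\ln\theta\le-1$. Consequently $H=1$ has a solution $\theta_c>0$, and every solution equals the unique root of $H_0=1$ up to a factor $1+o(1)$.

### B. Symmetric case

We keep the labels of Ref. [3]. The consensus maxima dominate in region I, are lower than the central maximum in region II, and are absent in region III.

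**Transition between I and II.** For $q=1/2$ the line is determined by

$$
\Gamma(\theta_c)\,(N/4)^{1-\theta_c}\,(1-\varepsilon^2)^{(N+1)/2}\simeq\chi, \tag{19}
$$

uniformly in $\varepsilon\le\varepsilon_0$. At fixed $\varepsilon$ this gives $(a/h)_c\simeq(1-\varepsilon^2)^{(N+1)/2}/(8\chi)$. Region I thus exists for every preference.

For $N\varepsilon^2=2x\ln N$ with $x$ fixed, the last factor on the left of Eq. (19) is $\simeq N^{-x}$. Taking logarithms gives the scaling law

$$
2N\Big(\frac ah\Big)_c\longrightarrow\max(1-x,\,0),\qquad x=\frac{N\varepsilon^2}{2\ln N}. \tag{20}
$$

For $x>1$, more precisely, $\theta_c\simeq N^{1-x}/4$. On a linear scale the line therefore seems to end near $\varepsilon=\sqrt{2\ln N/N}$, although it stays positive.

No pure power gives a nontrivial collapse. At fixed $N^\gamma\varepsilon$, Eq. (19) yields $\theta_c\to0$ for $0<\gamma<1/2$, and $\theta_c\to1$ for $\gamma\ge1/2$. The local exponent of $\sqrt{N/\ln N}$ is $\frac12-\frac1{2\ln N}$. It equals $0.428$ at $N=10^3$ and $0.446$ at $N=10^4$, values that bracket the fitted $0.439$.

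For $N=1000$ and $\varepsilon=0.05$, Eq. (19) gives $a/h\approx4.0\times10^{-4}$. This lies between the values $3.5\times10^{-4}$ and $4.5\times10^{-4}$ used in Ref. [3] to illustrate regions I and II.

**Transition between II and III.** The line is Eq. (14). Here $b=1$ and $R=(1+\varepsilon^2)/(1-\varepsilon^2)$. Equations (3) and (4) give $B=\varepsilon^2/(1+\sigma+\varepsilon^2)$, so that $\chi>1/(1+\varepsilon^2)$. Since $1/\theta_*=R\omega_1$, Eq. (16) yields

$$
\frac{1-\varepsilon^2}{1+\varepsilon^2}<\theta_*<1-\varepsilon^2 .
$$

For small preference, Eq. (15) gives $\theta_*\approx1-1.404\,\varepsilon^2$. By contrast, the condition $\lambda=0$ of Ref. [3] gives $\theta=(1-\varepsilon^2)^2/(1-2\varepsilon^2)=1+\varepsilon^4+\dots$ as $N\to\infty$.

Moreover, $r_{j+1}/r_j>R\chi>1$. For $\theta>\theta_*$, Eq. (17) then shows that $\nu_j$ is strictly increasing. No lateral maximum survives at any fixed distance from consensus.

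### C. Asymmetric case

Let $\mu>0$ and $\varepsilon$ be fixed.

* **Transition between IV and V.** The maximum at the disfavored consensus disappears at $\theta_*^-$.

* **Transition between V and III ($\varepsilon<\mu$).** Here $\Phi'(1)>0$, so Eqs. (7) and (11) show that $N-n$ stays bounded in probability. Since $R^+<1$, the $r_j$ decrease. For $\theta<\theta_*^+$, Eq. (17) makes $\nu_j$ strictly decreasing, and $\mathrm C^+$ is the absolute maximum. For $\theta>\theta_*^+$, the absolute maximum lies a positive, bounded number of agents away from $\mathrm C^+$. The transition is therefore continuous in $\Delta$.

* **Transition between I and II ($\varepsilon>\mu$).** Result 2 gives
$$
\Big(\frac ah\Big)_c\simeq\frac{\varepsilon^2-\mu^2}{8\varepsilon^2\chi^+}\sqrt{\frac{1-\varepsilon^2}{1-\mu^2}}\;e^{-NI^+}. \tag{21}
$$
Region II ends at $\theta_*^+$, where $\mathrm C^+$ stops being a local maximum.

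* **A new region VI.** Crossing $\theta_*^+$ does not always produce a unimodal distribution. There is an open set of parameters $(\varepsilon,\theta)$ in which $P$ has both a central peak and a lateral maximum detached from $\mathrm C^+$.

To prove the last claim, first take $\varepsilon=\mu$. Then $\sigma^+=0$ and $R^+=\chi^+=1$, so $\theta_*^+<1$ by Eq. (14). Choose $\theta_*^+<\theta<1$, which gives $\nu_1>\nu_0=1$.

The coefficients of $(1-\zeta)^{-\theta}$ tend to zero. The exponential factor in Eq. (13) has nonnegative coefficients and is finite at $\zeta=1$. Hence $\nu_j\to0$, and $\nu_J<\nu_0<\nu_1$ for some $J$.

These strict inequalities persist by continuity when $\varepsilon$ is slightly larger than $\mu$. For large $N$, $P(N-j)$ then has a local maximum with $0<j<J$. At the same time $n/N$ concentrates at $p^*<1$ (Appendix C, case 2). The distribution thus has two interior maxima, a shape absent from the five regions of Ref. [3].

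## IV. Summary and conclusions

We have located the noise-induced transitions of the NPVM without eliminating a variable or truncating the master equation. Equation (14) gives the lines at which the consensus states stop being maxima. Equations (19)–(21) give the discontinuous line, including its prefactor and, for $q=1/2$, its scaling function. Equation (13) also shows that the asymmetric model has an additional phase.

The results are asymptotic in $N$, and we have not estimated rates of convergence. We have not excluded further small local maxima at distances from consensus that grow with $N$. For $q>1/2$, Result 2 does not cover the crossover in which $\varepsilon-\mu\to0$ as $N$ grows.

## Appendix A: Calculation of the hitting probabilities

The following arguments hold along any sequence $\varepsilon_N\to\varepsilon\in(\mu,1)$.

Give each edge the conductance $m\times$ rate. The function $\psi$ is harmonic except at $k^*$, where it equals 1, and at consensus, where it vanishes. Summation by parts, as in the potential theory of reversible chains [10], gives

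$$
\sum_{\text{edges }e}c(e)\,(\nabla_e\psi)^2=\mathcal C\le\sum_gc(g)\le4e^{N[\Phi(p^*)-I^+]}.
$$

Stirling's formula gives $m(k^*)=e^{N\Phi(p^*)+O(\ln N)}$, and near $k^*$ the weight changes by a bounded factor across each edge. In a ball of radius $rN$ around $k^*$, with $r$ small, every conductance therefore exceeds $e^{N[\Phi(p^*)-I^+/2]}$. Summing along a path to $k^*$ gives $1-\psi\le2Ne^{-NI^+/4}$ in this ball.

By Kurtz's theorem [11], the densities follow the rate equations on bounded time intervals with probability tending to one, uniformly in the initial state. By Sec. II A, the process started in $\delta\le n/N\le1-\delta$ therefore enters the ball with probability $1-o(1)$. Hence $\psi\to1$ uniformly there.

For the gates, fix $s>0$, and put $z_\eta=d_\eta/(s+d_\eta)$ and $z^k=z_+^{k_+}z_-^{k_-}$. The PVM generator satisfies

$$
\mathcal Lz^k=nz^k\left[s\left(1-\Big\langle\frac u{s+d}\Big\rangle\right)+O(n/N)\right].
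$$

Stop the process at $n=0$ or $n\ge\delta N$, with $\delta<p^*$ small.

* If $s<\sigma$, then $z^k$ is a supermartingale. Level $\delta N$ is reached with probability at least $1-z^k$, so $\psi(k)\ge1-z^k-o(1)$.
* If $s>\sigma$, it is a submartingale, exponentially small at level $\delta N$. Hence $\psi(k)\le1-z^k+o(1)$.

Letting $s\to\sigma$ proves Eq. (9) at $\mathrm C^-$. The other consensus follows by symmetry.

## Appendix B: Calculation of the distribution near consensus

**Limit equation.** Let $\theta_N\to\theta>0$. The flux from $k$ to a lower neighbor cannot exceed the total flux out of that neighbor. By induction, $\pi(k)/\pi(0)$ is bounded for each fixed $k$.

Any subsequential limit $\nu(k)$ has $\nu(0)=1$ and solves $\nu Q=0$. Here $Q$ has birth rates $q_\eta(\theta+u_\eta n)$ and death rates $d_\eta k_\eta$, and so generates a branching process with immigration. Generating-function equations for such measures are classical [12]. The task is to identify the solution, which need not be normalizable.

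Let $z^\zeta_t$ solve

$$
\dot z_\eta=f_\eta(z)\equiv d_\eta(1-z_\eta)-z_\eta\langle u(1-z)\rangle,\qquad z_0=(\zeta,\zeta).
$$

This flow preserves order. The components of $z^0_t$ are the probabilities that a single family is extinct by time $t$. They increase strictly to a limit $z_\infty$.

Killing the process outside a finite set, and then enlarging the set, shows that $\nu e^{tQ}\le\nu$. The probability of being at $0$ at time $t$, starting from $k$, is $(z^0_t)^k\exp(-\theta\int_0^t\langle1-z^0_s\rangle ds)$. Therefore $G(z)=\sum_k\nu(k)z^k$ is finite at every $z^0_t$, and hence for $0\le z<z_\infty$.

In this domain we may multiply $\nu Q=0$ by $z^k$ and sum, which gives $f\cdot\nabla G=\theta\langle1-z\rangle G$. Take $0\le\zeta<1/R$ with $(\zeta,\zeta)\le z_1^0$, so that $z^0_t\le z^\zeta_t\le z^0_{t+1}$. Integration along the two trajectories yields

$$
\ln G(\zeta,\zeta)=\theta\int_0^t\langle z_s^\zeta-z_s^0\rangle ds+\ln\frac{G(z^\zeta_t)}{G(z^0_t)}. \tag{B1}
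$$

**The trajectories.** The solution of $\dot y_\eta=\langle uy\rangle-d_\eta y_\eta$ with $y_\eta(0)=1$ is

$$
y_\eta=\frac{Ae^{\sigma t}}{\sigma+d_\eta}+\frac{(b-A)e^{-\rho t}}{d_\eta-\rho},
$$

and $\dot w=\langle uy\rangle>0$. Substitution shows that

$$
1-z_t^\zeta=\frac{(1-\zeta)y}{\zeta+(1-\zeta)w}, \tag{B2}
$$

which is the familiar geometric law of family sizes in splitting trees [13]. We also have

$$
\langle y\rangle=\chi\dot w+Be^{-\rho t},\qquad \langle uy/d\rangle-(R-1)w=1. \tag{B3}
$$

The first identity holds because $\langle y\rangle-\chi\dot w$ has no $e^{\sigma t}$ term. The second follows by differentiation.

For $R<1$ we have $y\to0$ and $w\to1/(1-R)$. For $R\ge1$ we have $w\to\infty$. As $t\to\infty$, the first term of Eq. (B1) therefore tends to

$$
\theta\int_0^\infty\frac{\zeta\langle y\rangle\,dt}{w[\zeta+(1-\zeta)w]}
=-\theta\chi\ln[1-\zeta\min(R,1)]+\theta B\int_0^\infty\frac{\zeta e^{-\rho t}\,dt}{w[\zeta+(1-\zeta)w]}. \tag{B4}
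$$

**The second term of Eq. (B1).** We use that $G$ increases in each variable. For $R\le1$, this term lies between $0$ and $\theta\int_t^{t+1}\langle y\rangle w^{-1}ds$, which tends to zero.

For $R>1$, Eq. (B3) gives $w=Ae^{\sigma t}/\sigma-1/(R-1)+O(e^{-\rho t})$. Equation (B2) then gives $1-z_{\infty,\eta}=\sigma/(\sigma+d_\eta)$ and, as $t\to\infty$,

$$
(z_\infty-z^\zeta_t)_\eta\simeq\frac{\sigma^2}{A(R-1)(\sigma+d_\eta)}\,\frac{1-R\zeta}{1-\zeta}\,e^{-\sigma t}.
$$

Define $t_0$ by $e^{\sigma t_0}=(1-\zeta)/(1-R\zeta)$. For any $\delta>0$ and all large $t$,

$$
z^0_{t+t_0-\delta}\le z^\zeta_t\le z^0_{t+t_0+\delta}.
$$

Since $\frac d{dt}\ln G(z_t^0)\to\theta\sigma\chi$, the second term tends to $\theta\chi\ln[(1-\zeta)/(1-R\zeta)]$.

Adding Eq. (B4) gives Eq. (13) in every case. The answer does not depend on the subsequence, which proves Result 1.

**Proof of Eq. (16).** Put $F=(1-1/w)/R$, which lies in $(0,1)$ for $t>0$, and

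$$
v(t)=\frac{e^{-\rho t}}{\dot w}=\frac1{Ae^{(\sigma+\rho)t}+b-A}.
$$

The function $v$ decreases from $1/b$ to $0$. Expanding the logarithm of Eq. (13) and integrating by parts,

$$
\omega_j=\chi+B\int_0^\infty v\,d(F^j)=\chi+B\int_0^\infty F^j\,|\dot v|\,dt .
$$

This decreases strictly in $j$ and lies between $\chi$ and $\chi+B/b=1/b$.

## Appendix C: Calculation of the height of the maxima

It suffices to consider sequences $(\varepsilon_N,\theta_N)$ along which $\varepsilon_N$ converges and one of the following three cases holds throughout.

**Case 1: $\theta\le N^{-3}$.** Switch off the noise except in the consensus states. Every rate changes by a factor $1+O(\theta)$. By the Markov chain tree theorem [14], stationary probabilities are proportional to sums, over rooted spanning trees, of products of rates. Each product has fewer than $(N+1)^2$ factors, so each probability changes by a factor $1+O(1/N)$. We may thus work with the stationary law $\pi'$ of the modified chain.

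The flux out of $\mathrm C^\pm$ is $J^\pm=\theta\pi'(\mathrm C^\pm)$, and a fraction $q_\eta$ of it enters the gate with preference $\eta$. Write the flux into $g$ as $\lambda_gc(g)$. Let $\Pi_k(g)=T(k,g)c(g)/m(g)$ be the probability that the PVM exits through $g$. Reversibility gives

$$
\pi'(k)=\sum_g\lambda_gc(g)T(g,k)=m(k)\sum_g\lambda_g\Pi_k(g). \tag{C1}
$$

Crossings between the consensus states are equally frequent in both directions, and $c(g)\Pi_g(g')$ is symmetric. Hence

$$
\sum_{g,g'}(\lambda_g-\lambda_{g'})\,c(g)\Pi_g(g')=0,
$$

with $g$ next to $\mathrm C^-$ and $g'$ next to $\mathrm C^+$. The ranges of $\lambda$ on the two sides must therefore overlap. On each side the two values have ratio $(1+\varepsilon)/(1-\varepsilon)$, so

$$
\frac{\max\lambda}{\min\lambda}\le\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^2. \tag{C2}
$$

We claim that the last sum in Eq. (C1) is $\simeq\chi^+J^+e^{-N\Phi(1)}$, uniformly on the level $n^*$. If $\varepsilon_N\to0$, this follows from Eq. (C2) and $\chi^+\to1$. Otherwise, $\psi(k)\to1$ and Eq. (C2) allow us to replace $k$ by $k^*$. Equations (9) and (10) give

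$$
\sum_g\lambda_g\Pi_{k^*}(g)\simeq\frac{J^-\sigma^-\chi^-+J^+\sigma^+\chi^+}{\sigma^-e^{N\Phi(0)}+\sigma^+e^{N\Phi(1)}}.
$$

For $\mu=0$ the two sides contribute equally. For $\mu>0$ the $\mathrm C^-$ terms are negligible, by Eq. (C2) and $\Phi(0)<\Phi(1)$. This proves the claim. With Eq. (8),

$$
H\simeq\frac{e^{N\Phi(1)}}{\theta\chi^+\,m(n=n^*)}\simeq H_0 .
$$

**Case 2: $\theta\ge N^{-3}$ and $\varepsilon\ge(\ln N)^{-7}$.** Before normalization, both comparison measures in Eq. (11) have mass at least $e^{N\Phi(p^*)}/(K\sqrt N)$. For their indices, $\int_0^1 p^{\alpha-1}(1-p)^{\beta-1}dp\le KN^3$. Also, $\Phi(p)\le\Phi(p^*)-\varepsilon^2(p-p^*)^2/2$.

By Eq. (7), both measures therefore give probability $1-o(1)$ to the window $|n-n^*|\le N^{2/3}$. By Eq. (11), so does $\pi$. Some level in the window thus has $P(n)\ge1/N$. There $U_n$ and $D_n$ are of order $N$, so Eq. (12) gives $P(n^*)\ge e^{-KN^{2/3}}$.

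On the other hand, Eqs. (8) and (11) give $P(N)\le KN^4e^{-NI^+}$, with $I^+\ge\varepsilon^2(1-p^*)^2/2$. Hence $H\to0$. Equation (18) shows that $H_0\to0$ as well.

**Case 3: $\mu=0$ and $\varepsilon\le(\ln N)^{-7}$.** Let $P_0$ be the marginal of $\bar m_{\theta\theta}$. We have $|\theta_{1,2}-\theta|=O(\varepsilon\theta)$ and $|\partial_\alpha\ln\Gamma(n+\alpha)|\le1/\alpha+K\ln N$. The comparison measures thus differ from $\bar m_{\theta\theta}$ pointwise by factors $e^{O(\varepsilon\ln N)}$. By Eq. (11), for every interval $\mathcal W$,

$$
P(N)\simeq P_0(N),\qquad P(\mathcal W)=P_0(\mathcal W)+O(\varepsilon\ln N). \tag{C3}
$$

Choose $\mathcal W=\{|n-N/2|\le L\}$ with $L=\sqrt N\ln^3N$. Both for Eq. (1) and for Eq. (6) with $\alpha=\beta=\theta$, the total upward rate minus the total downward rate is exactly

$$
(1-2n/N)\,[\theta+\varepsilon(k_+-k_-)].
$$

On $\mathcal W$ we therefore have $U_n\simeq N/4$ and $U_n/D_n=1+O\big((\varepsilon+1/N)L/N\big)$. By Eq. (12), the flux $P(n)U_n$ changes by this factor from one level to the next. Since $(\varepsilon+1/N)L^2/N\to0$, both $P$ and $P_0$ are constant on $\mathcal W$ up to a factor $1+o(1)$. Dividing Eq. (C3) by the size of $\mathcal W$,

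$$
P(N/2)=[1+o(1)]P_0(N/2)+O\!\left(\frac{\varepsilon}{\sqrt N\ln^2N}\right). \tag{C4}
$$

It remains to show that the last term is negligible. The mass of $m_{\theta\theta}$ is $\int_0^1[p(1-p)]^{\theta-1}e^{N\Phi}dp$, where $\Phi\le-\varepsilon^2(2p-1)^2/2$. The part within $1/N$ of the endpoints is at most $Km_{\theta\theta}(\mathrm C^+)$. Splitting the remainder at $p=1/4$ and $p=3/4$ bounds it by

$$
K\left[e^{-N\varepsilon^2/8}\ln N+\frac1{\varepsilon\sqrt N}\right]=O\!\left(\frac{\ln N}{\varepsilon\sqrt N}\right).
$$

By Eq. (8), $m_{\theta\theta}(n=N/2)\ge1/(KN)$. Consequently

$$
P_0(N)+P_0(N/2)\ge\frac{\varepsilon}{K\sqrt N\ln N},
$$

and the error in Eq. (C4) is negligible compared with this sum.

Thus $H/(1+H)=P(N)/[P(N)+P(N/2)]$ differs by $o(1)$ from the same expression for $P_0$. Finally, Eq. (8) and $\chi\to1$ give $P_0(N)/P_0(N/2)\simeq H_0$. This completes the proof of Result 2.
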